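# The Madsen–Weiss theorem from a pigeonhole argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the integral Madsen–Weiss theorem and of its bordism form. We use neither Harer stability nor the surgery to connected slices by which Galatius and Randal-Williams avoided it. In their place is a nilpotence lemma, whose geometric content is that $m$ points cannot meet $m+1$ disjoint arcs.

## 1. Introduction

Manifolds are smooth, surfaces are oriented, and homology is integral.

Let $T$ be a disc with infinitely many two-holed tori attached in a row. Fix a proper function $g:T\to(0,\infty)$ such that each integer $k\ge1$ is a regular value and $T_{\le k}=\{g\le k\}$ consists of the disc and the first $k$ tori.

A *$T$-bundle* over $X$ is obtained from a bundle of compact connected surfaces by attaching $X\times T_{\ge k}$ along one boundary circle. Only the germ at infinity of the product structure is remembered, and $k$ need only exist locally on $X$. The $T$-bundles without boundary are classified by $\mathbb Z\times B\Gamma_\infty$, where $B\Gamma_\infty=\operatorname{hocolim}_kB\mathrm{Diff}_\partial(T_{\le k})$.

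**Theorem 1 (Madsen–Weiss).** *The Pontryagin–Thom map*
$$\alpha:\mathbb Z\times B\Gamma_\infty\longrightarrow\Omega^\infty\mathbb{CP}^\infty_{-1}$$
*induces an isomorphism in integral homology.*

We recall $\alpha$ in §3. A *formal fibration* is a map $M^{n+2}\to X^n$ of oriented manifolds, with $X$ compact, covered by a stable bundle epimorphism $TM\oplus\mathbb R^j\to TX\oplus\mathbb R^j$. It has a *$T$-end* if, outside a compact set, it is identified with the projection $X\times T_{>k}\to X$ and its differential. The following form of Theorem 1 is the main theorem of [EGM].

**Corollary 2.** *A formal fibration with a $T$-end that is a $T$-bundle near $\partial X$ is cobordant, relative to $\partial X$, to a $T$-bundle. The cobordism may change the base.*

### Previous proofs

Theorem 1 was conjectured in [MT], following Tillmann [T], and proved in [MW]. Further proofs were given by Galatius, Madsen, Tillmann and Weiss [GMTW], using cobordism categories, and by Eliashberg, Galatius and Mishachev [EGM], using wrinkling and surgery on folds. All three rely on Harer's stability theorem [Har], and hence on the high connectivity of complexes of arcs or curves. The branched-cover proof of Bianchi [B], streamlined in [DP], gives the rational Mumford conjecture but not Theorem 1.

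The simplest previous proof known to me is that of Galatius and Randal-Williams [GRW1], as presented by Hatcher [Hat]. It avoids Harer stability and has three parts:

1. an iterated delooping of spaces of non-compact embedded manifolds;
2. a parametrised embedded surgery reducing to surfaces with connected slices;
3. group completion.

### What is new

We return to the outline of [T] and [GMTW], and replace its two hard steps.

* **Harer stability is replaced by §2.** Only an infinite-genus gluing statement, Theorem 3, is needed; this viewpoint is that of [GRW2]. The statement is a known consequence of Harer's theorem. Our proof, which I believe to be new, uses only the pigeonhole principle and the Serre filtration.
* **The surgery is reduced to one explicit formula.** We use abstract surfaces with a function whose *zero set* alone must be proper. Everything away from that set can be discarded freely. The reduction to positive boundary in [GMTW, §6] then becomes the insertion of a hyperboloid (Lemma 7).

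Compared with [GRW1, Hat], we never make slices connected, never perform surgery on embedded manifolds, and need no topology on spaces of non-compact manifolds. As in [MW, GMTW], Phillips' submersion theorem takes the place of iterated delooping. Theorem 1 concerns infinite genus, and we claim no stability range.

### Results used

Besides textbook topology (transversality, collars, Ehresmann's lemma, Pontryagin–Thom theory, spectral sequences) and the classifying-space formalism recalled in §3, we use two classical results. Neither concerns surfaces.

**Submersion theorem** ([P]; in this form, [EM, §7.2]). *Let $V$ be a compact manifold and $\phi:T(V\times\mathbb R)\to TY$ a bundle epimorphism that is the differential of a map near $\partial V\times0$. On some neighbourhood of $V\times0$, $\phi$ is homotopic through epimorphisms, fixed near $\partial V\times0$, to the differential of a submersion.*

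**Homology fibration lemma** ([MS]; [ERW, Theorem 6.5]). *Let $Y_\bullet\to Z_\bullet$ be a map of semi-simplicial spaces. Suppose that every face map induces homology isomorphisms from the homotopy fibres of $Y_p\to Z_p$ to those of $Y_{p-1}\to Z_{p-1}$. Then the homotopy fibres of $Y_0\to Z_0$ map by homology isomorphisms to those of $\|Y_\bullet\|\to\|Z_\bullet\|$.*

## 2. Gluing in infinite genus

Fix a circle $c$. For a closed oriented $1$-manifold $S$, put
$$\mathcal M(S)=\coprod_\Sigma B\mathrm{Diff}_\partial(\Sigma),$$
where $\Sigma$ runs over compact connected surfaces with boundary $S\sqcup c$, one of each genus. Gluing a fixed cobordism to the boundary defines a map between such spaces whenever the result is connected. Its homotopy class depends only on the diffeomorphism type of the cobordism relative to its boundary. For a connected cobordism with given boundary, it therefore depends only on the genus.

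Let $h:\mathcal M(S)\to\mathcal M(S)$ glue a two-holed torus to $c$, and let $F(S)$ be the mapping telescope of $h$. Then $F(S)$ classifies $T$-bundles with boundary $X\times S$, and
$$H_*F(S)=H_*\mathcal M(S)[h^{-1}],\qquad F(\emptyset)\simeq\mathbb Z\times B\Gamma_\infty .$$
Call a cobordism from $S$ to $S'$ *positive* if each of its components meets $S'$.

**Theorem 3.** *Gluing a positive cobordism $W$ from $S$ to $S'$ induces an isomorphism $H_*F(S')\to H_*F(S)$.*

Here is the idea. Let $b$ be a boundary circle other than $c$. A tube with both feet near $c$ is a handle, while a tube from near $b$ to near $c$ puts $b$ in a standard position. Sliding one foot along an arc turns one tube into the other. In a bundle we cannot choose such an arc continuously, but the difference of the two operations is still nilpotent.

Fix a compact connected surface $\Sigma$ with distinct boundary circles $b$ and $c$. Let $G\simeq\mathrm{Diff}_\partial(\Sigma)$ be the group of diffeomorphisms that are the identity on a fixed collar of $\partial\Sigma$. Let $\mathrm{Conf}_m$ be the space of ordered $m$-tuples of distinct interior points of $\Sigma$, each *framed* by a nonzero tangent vector.

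Let $e:\Sigma\to\Sigma$ be an embedding that compresses the collars of $b$ and $c$ into their inner halves and is the identity elsewhere. Define $G$-equivariant maps
$$u,v:\mathrm{Conf}_m\to\mathrm{Conf}_{m+1}$$
by applying $e$ and then appending a fixed framed point in the vacated half-collar: that of $b$ for $u$, and that of $c$ for $v$. Write $\delta=u_*-v_*$.

**Lemma 4.** *The map $\delta^{m+1}:H_*(\mathrm{Conf}_m)\to H_*(\mathrm{Conf}_{2m+1})$ is zero.*

*Proof.* Put $r=m+1$ and $Y=\mathrm{Conf}_m$. A word of length $r$ in $u,v$ sends $y$ to $e^r(y)$ followed by $r$ fixed framed points in the two annuli $\Sigma\setminus e^r(\Sigma)$.

Choose disjoint parallel arcs $\gamma_1,\dots,\gamma_r:[0,1]\to\operatorname{int}\Sigma$ from the annulus at $c$ to the annulus at $b$, framed by their velocities. Framed configuration spaces of an annulus are connected. So the $2^r$ words are homotopic to the maps $\Phi(-,t)$ with $t\in\{0,1\}^r$, where
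$$\Phi(y,t)=\big(e^r(y),\gamma_1(t_1),\dots,\gamma_r(t_r)\big).$$
This formula defines $\Phi$ on the subset of $Y\times[0,1]^r$ where the listed points are distinct.

Let $Y_i\subset Y$ be the open set on which $e^r(y)$ misses $\gamma_i$. Since $m$ points cannot meet $m+1$ disjoint arcs, **the sets $Y_i$ cover $Y$.**

Let $\ell$ be the fundamental $1$-chain of $[0,1]$, and let $d=\partial\ell=[1]-[0]$. Let $K\subset C_*(Y)\otimes C_*([0,1])^{\otimes r}$ be spanned by the tensors $s\otimes a_1\otimes\dots\otimes a_r$ such that:

* $s$ is a singular simplex lying in at least one of the sets $Y_i$;
* each $a_i$ is $d$ or $\ell$, and $a_i=\ell$ is allowed only if $s$ lies in $Y_i$.

This is a subcomplex. The cross product followed by $\Phi$ gives a chain map $K\to C_*(\mathrm{Conf}_{m+r})$.

Filter $K$ by $\dim s$. The associated graded complex is a sum, over $s$, of tensor products. Each of these has at least one contractible factor $\mathbb Z\ell\to\mathbb Zd$. Hence $K$ is acyclic.

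Represent a class in $H_*(Y)$ by a cycle $z$ subordinate to the cover. Then $z\otimes d^{\otimes r}$ is a cycle in $K$, hence a boundary. Its image represents $\delta^r[z]$. ∎

Let $\sigma:\mathcal M(S)\to\mathcal M(S\sqcup b)$ glue on a pair of pants from $c$ to $b\sqcup c$. It commutes with $h$ up to homotopy.

**Lemma 5.** *If $z\in H_n\mathcal M(S\sqcup b)$ and $N=2^{n+1}-1$, then $h_*^Nz$ lies in the image of $\sigma_*$.*

*Proof.* We may assume $z\in H_n(BG)$ for a single surface $\Sigma$. Put $B_m=EG\times_G\mathrm{Conf}_m$, so that $B_0=BG$. The maps $u,v$ induce maps $B_m\to B_{m+1}$ over $BG$, and we again write $\delta=u_*-v_*$.

By Lemma 4, $\delta^{m+1}$ is zero on the $E^2$-page $H_*(BG;H_*\mathrm{Conf}_m)$ of the Serre spectral sequence. Thus $\delta^{m+1}:H_n(B_m)\to H_n(B_{2m+1})$ strictly lowers the Serre filtration. That filtration has $n+1$ steps. Taking successively $m=0,1,3,\dots,2^n-1$ gives
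$$\delta^Nz=0\quad\text{in }H_n(B_N).\tag{1}$$

Define $\tau:B_N\to\mathcal M(S\sqcup b)$ as follows. Remove small discs around the $N$ points; the framings parametrise these discs up to contractible choice. Then glue a sphere with $N+2$ holes to the $N$ new circles and to $c$. Its remaining boundary circle is the new $c$.

For a word $w$ of length $N$, all the added points lie in the collars. Hence $\tau w:BG\to\mathcal M(S\sqcup b)$ is given by gluing a fixed cobordism from $b\sqcup c$ to itself.

* If $w=v^N$, this cobordism is a cylinder on $b$ together with a surface of genus $N$ on $c$. So $\tau w\simeq h^N$.
* For every other word it is connected. It is then a connected cobordism from $b\sqcup c$ to $c$, followed by a pair of pants. So $\tau w$ factors through $\sigma$ up to homotopy.

Expanding (1) and applying $\tau_*$ proves the lemma. ∎

*Proof of Theorem 3.* Capping off $b$ is a left homotopy inverse to $\sigma$. So $\sigma_*$ is injective, and by Lemma 5 it becomes bijective when $h$ is inverted. By iteration, the same holds for the map $\sigma_S:\mathcal M(\emptyset)\to\mathcal M(S)$ that glues on a connected planar surface.

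Since $W$ is positive, $W\circ\sigma_{S'}$ glues on a connected surface, of some genus $k$. Thus $W\circ\sigma_{S'}\simeq h^k\sigma_S$, and $W_*$ also becomes bijective when $h$ is inverted. ∎

## 3. Long families

### Classifying spaces

We use the standard formalism of [MW, §2], summarised in [GMTW, §2.2]. Each kind of family below defines a sheaf $\mathcal F$ on smooth manifolds. To make pullback strictly functorial, the points of each fibre are labelled by elements of a fixed large set. Labels can be changed freely over any part of the base, so we ignore them.

We also write $\mathcal F$ for the realisation of the semi-simplicial set whose $p$-simplices are germs of families along $\Delta^p$ in its affine span. (The cited papers use the whole span. The two versions agree up to weak equivalence, because they do so on representable presheaves and both preserve homotopy colimits.)

A *concordance* is a family over $X\times\mathbb R$ that is constant near both ends. The basic fact is that homotopy classes of maps $X\to\mathcal F$ are concordance classes of families over $X$, and likewise with base points. It implies the following.

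**Lifting criterion.** *A map $\mathcal F\to\mathcal G$ is a weak equivalence if the following holds for every closed manifold $X$ and closed subset $A\subset X$. Given an element of $\mathcal G(X)$ and a germ of a lift near $A$, the lift extends over $X$ after a concordance that is constant near $A$.*

Indeed, $X=S^n$ gives surjectivity on $\pi_n$. Applying the hypothesis to a doubled concordance over $S^n\times S^1$ gives injectivity.

### The sheaf $\mathcal D$

A *long family* over $X$ is a submersion $\pi:E\to X$ with oriented two-dimensional fibres without boundary, together with a smooth function $f:E\to\mathbb R$ whose zero set is proper over $X$. Fibres may be non-compact, disconnected or empty, and $\pi$ need not be a bundle. Let $\mathcal D$ be the sheaf of long families, based at the empty family.

Two moves are concordances:

* We may deform $f$, provided its zeros stay in a set that is proper over $X$.
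* We may *shrink* $E$ to any open neighbourhood $E'$ of the zero set. The concordance is the open subset $E\times(-\infty,\frac12)\cup E'\times\mathbb R$ of $E\times\mathbb R$.

Let $\gamma_N^\perp$ be the orthogonal complement of the tautological bundle on the Grassmannian of oriented $2$-planes in $\mathbb R^N$. Put
$$\Theta=\operatorname{colim}_N\Omega^N\big(\mathrm{Th}(\gamma_N^\perp)\wedge S^1\big),\qquad\text{so that}\qquad\Omega\Theta\simeq\Omega^\infty\mathbb{CP}^\infty_{-1}.$$

Given a long family, choose a fibrewise embedding $E\subset X\times\mathbb R^N$ with a fibrewise tubular neighbourhood. Also choose $\rho:E\to[0,1]$, positive on $f^{-1}(0)$, with support proper over $X$. Send a normal vector $\nu$ at a point $p\in E_x$ with $\rho(p)>0$ to
$$(T_pE_x,\nu)\wedge\frac{f(p)}{\rho(p)}\in\mathrm{Th}(\gamma_N^\perp)\wedge S^1,$$
and send the rest of $X\times S^N$ to the base point. This gives a map $X\to\Theta$.

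The auxiliary choices extend from a neighbourhood of any closed subset of the base, after increasing $N$. By the lifting criterion, including them in the data changes no homotopy types, and we suppress them. We obtain a map $\mathrm{PT}:\mathcal D\to\Theta$.

In these terms $\alpha$ is described as follows. Given a $T$-bundle $E$ without boundary, extend $g$ from $X\times T_{\ge k}$ to a positive function on $E$ that is less than $k$ elsewhere. Make the auxiliary choices standard on the end. Then
$$t\longmapsto\mathrm{PT}(E,g-t)\tag{2}$$
is a family of paths that start at the base point and, for large $t$, agree with the corresponding path for $T$. Closing them up with that fixed path gives $\alpha:X\to\Omega\Theta$. This is the usual collapse map, with $g$ as one coordinate of the embedding.

**Proposition 6.** *The map $\mathrm{PT}:\pi_n\mathcal D\to\pi_n\Theta$ is an isomorphism for $n\ge1$.*

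*Proof* (compare [GMTW, §3]). Elements of $\pi_n\mathcal D$ are represented by long families over $\mathbb R^n$ with $\pi(E)$ bounded. By Pontryagin–Thom theory, $\pi_n\Theta$ is the bordism group of closed manifolds $M^{n+1}$ with an oriented $2$-plane bundle $L$ and a stable isomorphism $TM\oplus\mathbb R\cong L\oplus\mathbb R^n$. If $0$ is a regular value of $f$, then $\mathrm{PT}(E,f)$ is represented by $M=f^{-1}(0)$ with $L=\ker d\pi$.

Recall that $O/O(r)$ is $(r-1)$-connected. So a stable isomorphism of rank $r$ bundles over a complex of dimension less than $r$ can be destabilised, relative to any subcomplex on which this has already been done.

*Surjectivity.* Given $(M,L)$, destabilise to get an epimorphism $T(M\times\mathbb R)\to T\mathbb R^n$ with kernel $L$. The submersion theorem deforms it to a submersion $M\times(-\varepsilon,\varepsilon)\to\mathbb R^n$, whose image is bounded for small $\varepsilon$. With $f$ the second projection, this is a long family representing the given class.

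*Injectivity.* Take a family in the kernel. After perturbing $f$ and shrinking, we have $E=M\times(-\varepsilon,\varepsilon)$ with $f$ the projection. Let $V^{n+2}$ be a null-bordism of $M$ and its bundle data, with collar $M\times[1,2)$.

Near $\partial V\times0\subset V\times\mathbb R$ we have the submersion $(m,t,s)\mapsto(\pi(m,s),t)$ to the contractible manifold $Y=\mathbb R^n\times(0,\infty)$. Destabilising the bundle data of $V$ extends its differential to an epimorphism $T(V\times\mathbb R)\to TY$. By the submersion theorem, after decreasing $\varepsilon$, the submersion extends to $V\times(-\varepsilon,\varepsilon)\to Y$ with bounded image.

Attach the product family $E\times(-\infty,1]$ and take $f=s$. The result is a long family over $\mathbb R^n\times\mathbb R$ that equals $E$ for $t\le0$ and is empty for large $t$. ∎

## 4. Cutting long families

Let $(E,f)$ be a long family over $X$. A *cut* over an open set $U\subset X$ is a closed subset $R\subset E|_U$ that is a codimension-zero submanifold, with $\partial R\to U$ a submersion, such that:

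1. $f<0$ outside $\operatorname{int}R$;
2. $R\cap\{f\le0\}$ is proper over $U$;
3. every component of every fibre $R_x$ meets $\{f>0\}$.

Think of $R$ as everything to the right of the bundle of closed $1$-manifolds $\partial R$.

Let $\mathcal C$ be the sheaf of long families equipped with a locally finite open cover $(U_j)_{j\in\mathbb Z}$ of the base and cuts $R_j$ over $U_j$, such that $R_j\subset\operatorname{int}R_i$ over $U_i\cap U_j$ whenever $i<j$. The $U_j$ may be empty.

Call a zero of $f$ *stranded* if it cannot be joined, within its fibre, to a point where $f>0$. A fibre that has a cut has no stranded zeros.

**Lemma 7.** *Let $X$ be a closed manifold and $A\subset X$ a closed subset. A long family over $X$ with no stranded zeros over $A$ is concordant, relative to a neighbourhood of $A$, to one with no stranded zeros.*

*Proof.* Since $\pi$ is a submersion, paths in a fibre can be moved to nearby fibres. So the stranded zeros form a compact set, and after a small compactly supported perturbation of $f$ they remain in any prescribed neighbourhood of that set.

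By jet transversality, such a perturbation, supported away from $A$, arranges that $f$ is not constant on any open piece of a fibre in that neighbourhood. Indeed, the vanishing of all fibrewise derivatives of orders $1,\dots,r$ has codimension greater than $\dim E$ for large $r$.

The fibre component of each stranded zero now contains a point where $f<0$ and the fibrewise derivative of $f$ is nonzero. This point has an open neighbourhood $V\times I\times\mathbb R$, which we call a *box*, on which $\pi$ and $f$ are the first two projections. Here $V\subset X\setminus A$, and $I\subset(-\infty,0)$ is an open interval.

By compactness there are finitely many boxes, each with a compactly supported smooth function $\lambda:V\to[0,3]$, such that every stranded zero is joined in its fibre to a box at a point where $\lambda=3$. Shrink the intervals $I$ until they are pairwise disjoint. The boxes are then disjoint, and the joining property persists. Identify each box with $V\times\mathbb C$.

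Replace each box by
$$H=\big\{(x,z,y)\in V\times\mathbb C\times\mathbb R\ :\ y^2=|z|^2+2-\lambda(x),\quad(z,y)\ne(0,0),\quad y<0\text{ if }\lambda(x)=0\big\}.$$
That is, remove $V\times\{|z|\le2\}$ and glue in $H$ by identifying its part $\{y<0,\ |z|>2\}$ with $V\times\{|z|>2\}$. The projection $H\to V$ is a submersion. Its fibre is

* one plane if $\lambda=0$;
* two planes if $0<\lambda<2$;
* two punctured planes if $\lambda=2$;
* a connected hyperboloid if $\lambda>2$.

Orient these fibres as level sets, compatibly with the box. Choose a smooth $\chi:\mathbb R\to[0,1]$ with $\chi(y)=0$ for $y\le-1$ and $\chi(y)=1$ for $y\ge0$. Give $H$ the function
$$\chi(y)(y-1)+(1-\chi(y))f(x,z).$$
It agrees with $f$ on the gluing region, and its zero set $\{y=1,\ |z|^2=\lambda(x)-1\}$ is compact. Where $\lambda=0$ nothing has changed. We therefore obtain a long family over $X$. Scaling all the functions $\lambda$ down to zero gives a concordance to the original family, constant near $A$.

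The new zeros are joined to $\{y>1\}$ by increasing $|z|$. For the old zeros, note that removing finitely many disjoint closed discs does not disconnect a surface. So each old zero is still joined either to an old point with $f>0$ or to a connected hyperboloid, which contains points with $y>1$. ∎

**Proposition 8.** *The forgetful map $\mathcal C\to\mathcal D$ is a weak equivalence.*

*Proof.* We use the lifting criterion. Take a long family over a closed manifold $X$, with cuts $R_j$ near $A$. We may assume that there are finitely many cuts and, by Lemma 7, that there are no stranded zeros.

Choose an open set $O$ with $\overline O\cap A=\emptyset$ that covers $X$ together with the $U_j$. Shrink the $U_j$ away from $A$, keeping a cover, so that each set $(R_j\cap\{f\le0\})|_{U_j\cap O}$ is relatively compact in $E$.

Choose a proper smooth function $q:E\to[0,\infty)$. For all large $a$, the set $\{q<a\}$ contains these relatively compact sets and all zeros of $f$. Moreover, by compactness of the zero set, for all large $a$ every zero is joined to $\{f>0\}$ within its fibre of $\{q<a\}$.

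For such $a$, let $O_a\subset O$ be the open set of points $x$ for which $a$ is a regular value of $q|E_x$. Over $O_a$, the set $\{q\le a\}$ is a bundle of compact surfaces. Each component of a fibre either meets $\{f>0\}$ or lies in $\{f<0\}$, and both conditions are open. Let $R^a$ be the union of $\{f>0\}$ with the components of the first kind. This is a cut over $O_a$.

On overlaps, $R^a\subset\operatorname{int}R^{a'}$ for $a<a'$. Also $R_j\subset\operatorname{int}R^a$. Indeed, by condition 3, each point of $R_j\cap\{f\le0\}$ is joined to a zero within its fibre of that set, and that set lies in $\{q<a\}$.

By Sard's theorem, finitely many $O_a$ cover $X\setminus\bigcup U_j$. Add the corresponding cuts, in order, with indices below all the old ones. ∎

## 5. Proof of Theorem 1

Let $\mathcal Q$ be the sheaf of elements of $\mathcal C$ equipped with a germ at infinity of a fibrewise embedding $X\times T_{\ge k}\to E$ that makes every cut a $T$-bundle. In particular, all cuts have connected fibres. We compute the homotopy fibre of the forgetful map $\mathcal Q\to\mathcal C$ in two ways.

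**Lemma 9.** *$\mathcal Q$ is weakly contractible.*

*Proof.* Take a family over a closed manifold $X$. Choose $k$ such that $X\times T_{\ge k}$ is embedded in $\{f>0\}$. Extend $g$ to a positive function on $E$ that is less than $k$ elsewhere. Perform the following concordances.

1. Move $f$ linearly to $g-k-2$. The cuts remain cuts, because they are connected and the function stays positive on $X\times T_{>k+2}$.
2. Add the cut $X\times T_{\ge k+1}$, with an index above all the others, and then discard the others. A cut is added or discarded by letting it exist only over an open half-line of the concordance parameter.
3. Shrink $E$ to $X\times T_{>k}$.

The result is a constant family. So every map from a sphere to the nonempty space $\mathcal Q$ is null-homotopic. ∎

For $J=\{j_0<\dots<j_p\}$, let $\mathcal C_J\subset\mathcal C$ and $\mathcal Q_J\subset\mathcal Q$ be the subsheaves on which $U_j=X$ for all $j\in J$. Thus $\mathcal C_J$ is the intersection of the subcomplexes $\mathcal C_{\{j\}}$ for $j\in J$.

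Barycentric subdivision defines a self-map of the space $\mathcal C$. It is homotopic to the identity through maps preserving each $\mathcal C_{\{j\}}$, and its iterates carry any finite subcomplex into $\bigcup_j\mathcal C_{\{j\}}$. So this union is weakly equivalent to $\mathcal C$. The same holds for $\mathcal Q$. A union of subcomplexes is the homotopy colimit of their finite intersections, so
$$\Big\|[p]\mapsto\coprod_{|J|=p+1}\mathcal C_J\Big\|\simeq\mathcal C,\qquad\Big\|[p]\mapsto\coprod_{|J|=p+1}\mathcal Q_J\Big\|\simeq\mathcal Q.\tag{3}$$

A family in $\mathcal C_J$ determines the compact bundle $W=R_{j_0}\setminus\operatorname{int}R_{j_p}$, divided into $p$ consecutive cobordisms by the curves $\partial R_j$. For $p=0$ it is just a bundle of closed $1$-manifolds. Each of these cobordisms is positive: a component that missed its outgoing boundary would be a component of a cut lying in $\{f<0\}$.

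Let $\mathcal N_J$ be the sheaf of all such bundles of $p$ consecutive positive cobordisms. Let $\mathcal P_J$ be the sheaf of such bundles with a $T$-bundle attached along the whole outgoing boundary. By positivity, the part to the right of any dividing curve is then connected, and so is itself a $T$-bundle. Keeping only $R_{j_0}$, respectively $W$, with its dividing curves gives a square, natural in $J$:
$$\begin{array}{ccc}\mathcal Q_J&\longrightarrow&\mathcal P_J\\ \downarrow&&\downarrow\\ \mathcal C_J&\longrightarrow&\mathcal N_J.\end{array}$$

**Lemma 10.** *Both horizontal maps are weak equivalences.*

*Proof.* We use the lifting criterion. Let $W\in\mathcal N_J(X)$ have a lift $(E,f)$ near $A$. Choose an open set $U\supset A$ whose closure lies in the domain of the lift.

Attach open external collars to both ends of $W$, obtaining a family $E_0$ over $X$. By the relative collar theorem, we can do this so that, over a neighbourhood of $\overline U$, $E_0$ is an open subset of $\{f<0\}\subset E$. Put $E'=E_0\cup E|_U$.

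Define $f_0$ on $E'$ to be $-1$ on $W$ and to its left, to increase from $-1$ to $1$ within the first half of the right collar, and to be $1$ beyond. Choose $\mu:X\to[0,1]$ supported in $U$ and equal to $1$ near $A$. Set
$$f'=\mu f+(1-\mu)f_0.$$
For $j\in J$, take everything to the right of the $j$-th curve as the $j$-th cut. Keep the other given cuts only near $A$.

Conditions 1 and 2 for cuts survive convex combination, and they imply that the zero set of $f'$ is proper. Condition 3 holds over $U$ because $f>0$ implies $f_0=1$, and hence $f'>0$. It holds elsewhere because, by positivity, each component of a cut reaches the right collar. This is the required lift.

For $\mathcal Q_J\to\mathcal P_J$, attach only a left collar. Take any $f_0$ that equals $-1$ outside $\operatorname{int}R_{j_p}$ and $1$ far out in the end, and proceed in the same way. Condition 3 is automatic, since the cuts are connected. ∎

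Bundles over $X\times\mathbb R$ are pulled back from $X$, and collars are unique up to contractible choice. So the homotopy fibre of $\mathcal P_J\to\mathcal N_J$ over $W$ is $F(S)$, where $S$ is the outgoing boundary of $W$.

Deleting an index of $J$ other than the last induces the identity on this fibre. Deleting the last index glues on a positive cobordism, which is a homology isomorphism by Theorem 3. By Lemma 10, the homology fibration lemma therefore applies to (3). Over the empty $1$-manifold it gives a homology isomorphism
$$F(\emptyset)\longrightarrow\operatorname{hofib}(\mathcal Q\to\mathcal C)\simeq\Omega\mathcal C\simeq\Omega\mathcal D\simeq\Omega\Theta.\tag{4}$$
The three equivalences are Lemma 9, Proposition 8 and Proposition 6.

It remains to identify (4) with $\alpha$. The inclusion of the fibre $F(\emptyset)\to\mathcal P_{\{0\}}$ lifts to $\mathcal Q_{\{0\}}$: give a $T$-bundle $E$ the function $f\equiv1$ and the single cut $R_0=E$. This lift lies over the subsheaf of $\mathcal C_{\{0\}}$ consisting of all families with $f\equiv1$ and that single cut. That subsheaf is contractible, by shrinking to the empty family, and $\mathrm{PT}$ sends it to the base point if we take $\rho=0$.

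Hence, on a family $E$ over a closed manifold, (4) is computed by applying $\mathrm{PT}$ to any concordance in $\mathcal Q$ from $E$ to the constant family $T$. Use the concordance of Lemma 9 for $E$, followed by the reverse of that for $T$. Steps 2 and 3 do not change the collapse map. In step 1 the function at time $s\in(0,1]$ is
$$(1-s)+s(g-k-2)=s(g-t),\qquad t=k+3-1/s.$$
So step 1 traces out the path (2), up to reparametrisation and positive rescaling of the function.

Thus (4) and $\alpha$ are homotopic on every closed manifold mapping to $F(\emptyset)$. Every finite complex is a homotopy retract of a closed manifold, so the two maps agree in homology. This proves Theorem 1. ∎

## 6. The bordism form

*Proof of Corollary 2.* A stable epimorphism amounts to an oriented $2$-plane bundle $L$, its kernel, and a stable isomorphism $TM\cong L\oplus TX$. This is exactly the data needed for the Pontryagin–Thom collapse. So the formal fibration gives a map $X\to\Omega\Theta$, with a lift through $\alpha$ over $\partial X$. This is an element of the relative oriented bordism group $\Omega_n^{SO}(\alpha)$.

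That group vanishes, by Theorem 1 and the Atiyah–Hirzebruch spectral sequence. A null-bordism consists of:

* a compact oriented manifold $Y$ with $\partial Y=X\cup_{\partial X}X'$;
* a $T$-bundle over $X'$ extending the given one over $\partial X$;
* an extension over $Y$ of the resulting collapse map on $\partial Y$.

As in (2), regard this extension as a family of paths in $\Theta$ that agree with the path of $T$ for large $t$. Make its adjoint transverse to the zero section, keeping it fixed over $\partial Y$ and for large $t$. The preimage of the zero section is a formal fibration with a $T$-end over $Y$. It is the required cobordism. ∎

The version in [EGM] for compact total spaces follows. Suppose that $M\to X$ is a formal fibration with $M$ compact, given by the projection and its differential on an embedded $X\times D^2$. Form the fibrewise connected sum with $T$ and apply Corollary 2. Cut the cobordism along the standard circle $g=k$, for large $k$, and cap with a disc.

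This shows that the fibrewise connected sum of $M$ with $k$ tori is cobordant to a bundle of closed connected surfaces. If $M$ was already such a bundle near $\partial X$, the cobordism is relative to $\partial X$.

## References

[B] A. Bianchi, *Moduli spaces of Riemann surfaces as Hurwitz spaces*, arXiv:2112.10864.

[DP] R. Das and D. Petersen, *The Mumford conjecture (after Bianchi)*, arXiv:2402.06232.

[EGM] Y. Eliashberg, S. Galatius and N. Mishachev, *Madsen–Weiss for geometrically minded topologists*, Geom. Topol. 15 (2011), 411–472.

[EM] Y. Eliashberg and N. Mishachev, *Introduction to the h-principle*, Grad. Stud. Math. 48, Amer. Math. Soc., 2002.

[ERW] J. Ebert and O. Randal-Williams, *Semi-simplicial spaces*, Algebr. Geom. Topol. 19 (2019); arXiv:1705.03774.

[GMTW] S. Galatius, I. Madsen, U. Tillmann and M. Weiss, *The homotopy type of the cobordism category*, Acta Math. 202 (2009), 195–239.

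[GRW1] S. Galatius and O. Randal-Williams, *Monoids of moduli spaces of manifolds*, Geom. Topol. 14 (2010), 1243–1302.

[GRW2] S. Galatius and O. Randal-Williams, *Homological stability for moduli spaces of high dimensional manifolds. II*, Ann. of Math. 186 (2017), 127–204.

[Har] J. Harer, *Stability of the homology of the mapping class groups of orientable surfaces*, Ann. of Math. 121 (1985), 215–249.

[Hat] A. Hatcher, *A short exposition of the Madsen–Weiss theorem*, arXiv:1103.5223.

[MS] D. McDuff and G. Segal, *Homology fibrations and the "group-completion" theorem*, Invent. Math. 31 (1976), 279–284.

[MT] I. Madsen and U. Tillmann, *The stable mapping class group and $Q(\mathbb{CP}^\infty_+)$*, Invent. Math. 145 (2001), 509–544.

[MW] I. Madsen and M. Weiss, *The stable moduli space of Riemann surfaces: Mumford's conjecture*, Ann. of Math. 165 (2007), 843–941.

[P] A. Phillips, *Submersions of open manifolds*, Topology 6 (1967), 171–206.

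[T] U. Tillmann, *On the homotopy of the stable mapping class group*, Invent. Math. 130 (1997), 257–275.
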